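# Infrared singularities in multi-Regge kinematics beyond the dipole formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared singularities of massless gauge amplitudes in multi-Regge kinematics at next-to-leading logarithmic (NLL) accuracy, for any number of partons, at any loop order and in every colour channel. The dipole formula is not assumed beyond two loops. Its phase $i\pi\mathbf T_s^2$ is found to be dressed by a function of the rapidity gaps and of the $t$-channel Casimir operators, which we give at each order as an explicit finite sum. This extends to all multiplicities the known all-order result for four partons. At four loops the correction is a sum of quadrupoles. We show that for every $\ell\ge4$ the $\ell$-loop soft anomalous dimension correlates at least $\ell$ partons, so that no finite set of multipoles can complete the dipole formula.

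## 1. Introduction

High-energy logarithms and infrared poles both exponentiate in gauge theory amplitudes, and each exponentiation has long been used to learn about the other. The natural setting with many particles is multi-Regge kinematics. Partons 1 and 2 scatter into partons $3,\dots,n$, with rapidities $y_3\gg\dots\gg y_n$ and comparable transverse momenta $p_i$. Partons 3 and $n$ keep the flavour and helicity of 1 and 2, and the others are gluons. For the $t$ channel between partons $j$ and $j+1$ we define

$$
\Delta y_j=y_j-y_{j+1},\qquad q_j=\sum_{i=3}^j p_i,\qquad \mathbf T_{t_j}=\mathbf T_1+\sum_{i=3}^j\mathbf T_i . \tag{1}
$$

We also set $\mathbf T_s=\mathbf T_1+\mathbf T_2$ and $\mathbf Y=\sum_{j=3}^{n-1}\Delta y_j\mathbf T_{t_j}^2$. We work in $4-2\epsilon$ dimensions, with $\epsilon<0$ and $\overline{\rm MS}$ coupling $a=\alpha_s(\mu^2)/\pi$. All gaps are of order $L\gg1$. Corrections of relative order $(aL)^\ell$ are leading logarithms (LL), and those of order $a(aL)^\ell$ are NLL.

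The tree amplitude $\mathcal M_0$ satisfies $\mathbf T_{t_j}^2\mathcal M_0=C_A\mathcal M_0$ in every channel. Gluon Reggeization [1] gives

$$
\mathcal M_{\rm LL}=e^{C_A\sum_j\Delta y_j\,\omega(q_j)}\mathcal M_0,\qquad 
\omega(q)=\frac{aB_0}{2\epsilon}\Big(\frac{\mu^2}{q^2}\Big)^{\epsilon},\qquad 
B_0=e^{\epsilon\gamma_E}\frac{\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(1-2\epsilon)} . \tag{2}
$$

Infrared factorization states that $\mathcal M=Z\mathcal H$, with $\mathcal H$ finite. In these kinematics

$$
Z=\mathcal P\exp\Big[-\frac12\int_0^{\mu^2}\frac{d\lambda^2}{\lambda^2}\,\boldsymbol\Gamma\Big],\qquad 
\boldsymbol\Gamma=\frac{\widehat\gamma_K}{2}\big(\mathbf Y+i\pi\mathbf T_s^2\big)+\Gamma_{\mathbf 1}+\Delta . \tag{3}
$$

Lower scales stand to the left, and $\widehat\gamma_K=2a+\dots$ is the cusp anomalous dimension without its Casimir. The term $\Gamma_{\mathbf 1}$ is proportional to the unit matrix and independent of the rapidities. Finally, $\Delta=\sum_\ell a^\ell\Delta^{(\ell)}$ is the correction to the dipole formula [2]. Taking $\Delta=0$, Del Duca, Duhr, Gardi, Magnea and White [3] obtained

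$$
Z_{\rm dip}=Z_{\mathbf 1}\exp\big\{K\,(\mathbf Y+i\pi\mathbf T_s^2)\big\},\qquad 
K=-\frac14\int_0^{\mu^2}\frac{d\lambda^2}{\lambda^2}\,\widehat\gamma_K=\frac a{2\epsilon}+\dots, \tag{4}
$$

where $Z_{\mathbf 1}$ is generated by $\Gamma_{\mathbf 1}$. They left open whether $\Delta$ vanishes.

It vanishes through two loops [4], but not at three [5]. Caron-Huot [6] showed that eq. (4) fails at NLL accuracy, starting at four loops. For $n=4$, Caron-Huot, Gardi, Reichel and Vernazza [7] then found the NLL part of $\Delta\mathcal M_0$ to all orders, and its real NNLL part is known at four loops [8].

Less is known for $n>4$. Five-parton amplitudes have been analysed in multi-Regge kinematics, with full colour, through two loops [9–11]. Higher orders have been reached in planar $\mathcal N=4$ super Yang–Mills theory [12], where the corrections studied here are absent. The colour structures allowed in the four-loop anomalous dimension are classified [13], but their kinematic coefficients have not been determined [14]. To our knowledge, no correlation of more than four partons has been shown to occur in $\boldsymbol\Gamma$.

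In what follows we derive the expression that replaces eq. (4) at NLL accuracy, for all $n$ and to all orders. Section 2 states the published results that we use. Section 3 gives the main formula and its derivation. We take from ref. [7] the idea of isolating the poles with a soft Reggeon. The new steps are to follow that Reggeon through any number of emissions, and to extract the poles from a product of evolution operators that do not commute. In Section 4 we give explicit results through six loops and show that correlations of arbitrarily many partons occur.

## 2. Reggeons

Our main input is the description of high-energy amplitudes by Wilson lines, developed in ref. [6] and tested against two-loop five-parton amplitudes in refs. [9–11]. We list the rules needed at NLL accuracy.

The projectile is a Wilson line $U(z)=\exp[igW^c(z)T^c]$ at transverse position $z$, and $W$ is the Reggeon field. States with one and two Reggeons and total transverse momentum $q$ are written as

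$$
\chi^dW^d(q),\qquad \frac12\int_k\psi^{cd}(k)\,W^c(k)W^d(q-k),\qquad \int_k\equiv\int\frac{d^{2-2\epsilon}k}{(2\pi)^{2-2\epsilon}},
$$

with $\psi^{cd}(k)=\psi^{dc}(q-k)$. Expanding $U$ gives

$$
\chi^d=igT^d,\qquad \psi^{cd}=\frac{(ig)^2}{2}\{T^c,T^d\}=\frac{ig}2\,(\mathbf T_3-\mathbf T_1)^c\chi^d . \tag{5}
$$

The emission of a gluon with momentum $p$ and colour $e$ acts on each Wilson line in turn as

$$
U(z)\to\int d^{2-2\epsilon}z_0\,e^{-ip\cdot z_0}\,\mathcal K(z_0-z)\big[U(z)U^{-1}(z_0)T^eU(z_0)-T^eU(z)\big].
$$

The Fourier transform of $\mathcal K$ is $v(p)\propto g\,\varepsilon^*\!\cdot p/p^2$, whose normalization is absorbed in $\mathcal M_0$. The bracket changes $w=\ln U$ by $(\mathrm{ad}_{w(z)}-\mathrm{ad}_{w(z_0)})(1-\frac12\mathrm{ad}_{w(z_0)})T^e+O(w^3)$. With $V(q,p)=v(q)+v(p)$, the rule is therefore

$$
W^d(q)\to if^{dce}\,V(q,p)\,W^c(q+p)+\frac{ig}2(T^b_{\rm adj})_{eh}\,if^{dch}\!\int_kV(q,p-k)\,W^b(k)W^c(q+p-k)+\dots \tag{6}
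$$

The first term is the Lipatov vertex. We will use repeatedly that $V(q,p)$ vanishes linearly as $q+p\to0$.

Across a gap $\Delta y$, the coefficient $\chi$ is multiplied by $e^{C_A\omega(q)\Delta y}$, while $\psi$ evolves with $e^{H\Delta y}$. The BFKL Hamiltonian [1], in the form given in ref. [7], is

$$
\begin{aligned}
H\psi(k)={}&(C_A+\delta)\int[dk']\,f(q,k,k')\,[\psi(k')-\psi(k)]\\
&+\big\{C_A\,\omega(q)-\delta\,[\omega(k)+\omega(q-k)-\omega(q)]\big\}\psi(k).
\end{aligned}\tag{7}
$$

Here $\delta=C_A-\mathbf T_t^2$, where $\mathbf T_t^2$ is the Casimir of the Reggeon pair, and

$$
f=\frac{k^2}{k'^2(k-k')^2}+\frac{(q-k)^2}{(q-k')^2(k-k')^2}-\frac{q^2}{k'^2(q-k')^2},\qquad 
[dk]=\frac a4\,(\mu^2e^{\gamma_E})^\epsilon\,\frac{d^{2-2\epsilon}k}{\pi^{1-\epsilon}} .
$$

With this measure $g^2\int_k=4\pi\int[dk]$.

States $\tilde\chi,\tilde\psi$ are built from the target side by the mirror images of these rules. The two sides are joined by Reggeon propagators, which gives, with a common normalization,

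$$
\frac i{q^2}\,\chi^d\tilde\chi^d\qquad\text{and}\qquad\frac12\int_k\frac i{k^2}\,\frac i{(q-k)^2}\,\psi^{cd}(k)\,\tilde\psi^{cd}(k). \tag{8}
$$

Each unit change in the number of Reggeons costs a power of $g$ with no logarithm, and signature forbids evolution to change that number by one. At NLL accuracy one thus has

$$
\mathcal M=(1+z)\,\mathcal M_{\rm LL}+\sum_{3\le i<l\le n}\mathcal M_{il},\qquad z=a\,z_1+a^2\sum_jz_{2,j}\,\Delta y_j . \tag{9}
$$

The number $z$ contains the one-loop impact factors and Lipatov vertices, and the two-loop trajectory [15, 10, 11]. We will not need its value. In $\mathcal M_{il}$ two Reggeons are exchanged between partons $i$ and $l$, and one elsewhere. The pair is created by eq. (5) or by the second term of eq. (6). It evolves with eq. (7), emits the intermediate gluons through the Lipatov vertex, and is absorbed by a mirror vertex.

Our second input is that $\Delta$ vanishes through two loops [4]. These two inputs fix the poles of the amplitude. To translate the poles into a statement about $\Delta$ we also use the standard assumption, made for $n=4$ in refs. [7, 8], that $\Delta$ contains no leading or super-leading logarithms: $\Delta^{(\ell)}=O(L^{\ell-1})$.

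## 3. All orders

The operators $\delta_j=C_A-\mathbf T_{t_j}^2$ commute with one another, so we may treat them as ordinary variables. Let $\delta(y)$ equal $\delta_j$ for $y_{j+1}<y<y_j$, and vanish outside $[y_n,y_3]$. Define

$$
D=\frac12\int dy\,\delta(y)=\frac12\sum_j\Delta y_j\,\delta_j .
$$

The only loop integrals that we will need are the bubbles of ref. [7], in the combinations

$$
\beta_m=\kappa\,\frac{\Gamma(1+(m+1)\epsilon)\,\Gamma(1-(m+1)\epsilon)}{\Gamma(1+m\epsilon)\,\Gamma(1-(m+2)\epsilon)},\qquad 
\kappa=\frac{\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)\Gamma(1+\epsilon)},\qquad R_m=\frac1{\beta_m}-1 . \tag{10}
$$

The Taylor series of $\ln\Gamma$ gives

$$
\ln(1+R_m)=\sum_{r\ge3}\frac{2\zeta_r\epsilon^r}{r}\sum_{0<2s<r}\binom r{2s}\big[(m+1)^{2s}-1\big]. \tag{11}
$$

In particular $R_m=O(\epsilon^3)$ and $R_0=R_{-2}=0$. Moreover, $R_m=\epsilon\,\rho(m\epsilon,\epsilon)$, where $\rho$ is a power series in both arguments.

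Now set $\phi_0=1$ and

$$
\phi_m=\frac{m!}{2^m}\int_{y_3>\eta_1>\dots>\eta_m>y_n}\ \prod_{h=1}^m d\eta_h\,\big[\delta(\eta_h)-C_AR_{h-1}\big]. \tag{12}
$$

The integrand is piecewise constant, so $\phi_m$ is a polynomial in the gaps. Writing $[\epsilon^r]$ for the coefficient of $\epsilon^r$, define

$$
G(x)=\sum_{r\ge0}G_r\,x^r,\qquad G_r=\frac1{r!}\sum_{m=0}^r(-1)^m\binom{r+1}{m+1}D^{r-m}\,[\epsilon^r]\,\phi_m . \tag{13}
$$

Each $G_r$ is homogeneous of degree $r$ in the gaps, with $G_0=1$ and $G_1=G_2=0$.

**Our main result** is that, for every $n\ge4$, to all orders in $a$ and at NLL accuracy,

$$
\boxed{\ \mathcal M=Z_{\mathbf 1}\,e^{K\mathbf Y}\Big[\mathcal H+\frac{i\pi}{2\epsilon}\int_0^adx\;e^{(a-x)D/\epsilon}\,G(x)\,\mathbf T_s^2\,\mathcal H_{\rm LL}\Big]\ }\tag{14}
$$

with $\mathcal H$ finite as $\epsilon\to0$. Here $\mathcal H_{\rm LL}=e^{-a\mathbf Y/2\epsilon}\mathcal M_{\rm LL}$ is a finite multiple of $\mathcal M_0$. The corresponding correction to the dipole formula is

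$$
\boxed{\ \Delta^{(\ell)}\mathcal M_0=\big[\,i\pi\,G_{\ell-1}\,\mathbf T_s^2+O(L^{\ell-2})\big]\mathcal M_0,\qquad \ell\ge2.\ }\tag{15}
$$

Equation (4) amounts to setting $G=1$.

The derivation has three steps: we find the soft limit of the two-Reggeon wave function, extract its poles, and sum over $i$ and $l$. We take the transverse momenta to be generic, so that distinct subsets of $\{p_3,\dots,p_{n-1}\}$ have distinct sums. The symbol $\simeq$ means equality up to terms finite as $\epsilon\to0$.

### The soft limit

Consider $e^{-a\mathbf Y/2\epsilon}\mathcal M_{il}$. By colour conservation, the Casimir of the Reggeons in channel $j$ equals $\mathbf T_{t_j}^2$ acting on the external partons, and later emissions commute with it. The prefactor therefore subtracts $a\mathbf T_{t_j}^2/2\epsilon$ from the Hamiltonian of each channel. This cancels the explicit poles in the second line of eq. (7), and those of the single-Reggeon channels. All statements about finiteness below include this subtraction.

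Define

$$
\mathbf Q_3=\mathbf T_3-\mathbf T_1,\qquad \mathbf Q_i=\mathbf T_i\quad(3<i<n),\qquad \mathbf Q_n=\mathbf T_n-\mathbf T_2 .
$$

We claim that the wave function in channel $j$ has the following two properties. The estimates hold at each order in $a$ and $\epsilon$, up to powers of logarithms, and derivatives scale accordingly.

**(a)** It has no poles in $\epsilon$, and is smooth away from the points $k_S=\sum_{h\in S}p_h$, with $S\subseteq\{3,\dots,j\}$. It is $O(1)$ at $k=0$, $k=q_j$ and $k=\infty$, and $O(1/|k-k_S|)$ at the other points $k_S$.

**(b)** As $k\to0$,

$$
\psi^{cd}(k)=\frac{ig}2\,\Phi(x)\,\mathbf Q_i^c\,\chi^d+O(|k|),\qquad x\equiv aB_0\Big(\frac{\mu^2}{k^2}\Big)^{\epsilon}, \tag{16}
$$

where $\chi$ is the LL one-Reggeon coefficient at the same rapidity. The function $\Phi$ equals 1 when the pair is created, and is unchanged by emissions.

We proceed by induction along the ladder. For $i=3$ both properties hold initially by eq. (5). For $i>3$, eq. (6) gives two terms, proportional to $V(q_{i-1},p_i-k)$ and $V(q_{i-1},k-q_{i-1})$. Both satisfy (a). As $k\to0$ the first gives eq. (16) with $\Phi=1$, and the second is $O(|k|)$.

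A later emission produces two terms, proportional to

$$
\psi(k-p)\,V(k-p,p)\qquad\text{and}\qquad\psi(k)\,V(q-k,p).
$$

Each vertex is bounded at infinity, and its only singularity falls where the accompanying $\psi$ is at most logarithmic. Thus (a) is preserved. As $k\to0$ the first term is $O(|k|)$, because $V$ vanishes and $\psi$ is smooth at $-p$. In the second term the hard Reggeon acquires the same Lipatov vertex as $\chi$ does. Thus (b) is preserved, with the same $\Phi$.

To treat evolution, write $\hat u=u/u^2$ for a transverse vector $u$. Since $|\hat u-\hat u'|=|u-u'|/(|u||u'|)$, we have

$$
f=2\big(\widehat{k'}-\widehat{k'-k}\big)\cdot\big(\widehat{k'-q}-\widehat{k'-k}\big),\qquad 
|f|\le\frac{2\,|k|\,|q-k|}{|k'|\,|q-k'|\,(k-k')^2}. \tag{17}
$$

The integral in eq. (7) then converges at $\epsilon=0$. The singularities at $k'=k_S$ are integrable, the one at $k'=k$ is softened by the subtraction, and the integrand falls as $|k'|^{-4}$. When $k$ approaches a point $k_S$ or infinity, the same bound shows that integration preserves the power behaviour and adds at most logarithms. This establishes (a).

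For $k\to0$ we may drop $\widehat{k'-q}$ in eq. (17). The omitted kernel is bounded by $2|k|/(|k'||k-k'||q-k'|)$ and contributes $O(|k|)$. What remains is $2k\cdot k'/[k'^2(k-k')^2]$, which suppresses the region $|k'|\gg|k|$ by $|k|/|k'|$. The remainder in eq. (16) therefore stays $O(|k|)$, which establishes (b).

The evolution of $\Phi$ follows from the bubble integral [7]

$$
\int[dk']\,\frac{2k\cdot k'}{k'^2(k-k')^2}\;x(k')^m=-\frac{\beta_m}{2\epsilon}\,x^{m+1}.
$$

The term $C_A\omega(q)$ in eq. (7) evolves $\chi$. Since $\omega(k)=x/2\epsilon$, the remaining terms act on $\Phi$ as

$$
x^m\ \mapsto\ -\frac{(C_A+\delta_j)(\beta_m-1)+\delta_j}{2\epsilon}\,x^{m+1}=-\frac{\beta_m}{2\epsilon}\,(\delta_j-C_AR_m)\,x^{m+1}. \tag{18}
$$

These maps do not commute for different values of $\delta_j$. Their rapidity-ordered exponential gives

$$
\Phi(x)=\sum_{m\ge0}\frac{(-x/\epsilon)^m}{m!}\,\beta_0\cdots\beta_{m-1}\,\phi_m , \tag{19}
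$$

where, for now, $\phi_m$ and $D$ refer to the interval $[y_l,y_i]$.

It remains to close the ladder with eq. (8). The mirror wave function obeys $\tilde\psi^{cd}=\frac{ig}2\mathbf Q_l^c\tilde\chi^d+O(|k|)$. For $l<n$ it has integrable singularities at $k=-p_l$ and $q-k=-p_l$, which do not meet those of $\psi$. Poles can therefore come only from $k\to0$ and $k\to q$, and these two regions contribute equally.

We cut off the soft region at $x=a$, that is at $k^2=\mu^2B_0^{1/\epsilon}$, which has a finite nonzero limit. After angular integration $[dk]/k^2=-\beta_{-1}\,dx/4\epsilon$. Hence

$$
e^{-a\mathbf Y/2\epsilon}\mathcal M_{il}\simeq\frac{i\pi}{4\epsilon}\,\beta_{-1}\,e^{aD/\epsilon}\int_0^adx\,\Phi(x)\;\mathbf Q_i\cdot\mathbf Q_l\,\mathcal H_{\rm LL}. \tag{20}
$$

### The poles

Call a sequence $P_m(\epsilon)$ *regular* if it is a power series in $\epsilon$ whose coefficient of $\epsilon^r$ is a polynomial in $m$ of degree at most $r$. A regular sequence has a well-defined value at $m=-1$, and products of regular sequences are regular. We take $D\ne0$ in the intermediate steps. The final identities are polynomial in the $\delta_j$, and so hold in general.

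For a polynomial $P_m$ of degree less than $\ell$, the vanishing of the $\ell$-th finite difference reads

$$
\sum_{m=0}^{\ell-1}(-1)^m\binom\ell{m+1}P_m=P_{-1}. \tag{21}
$$

For a regular sequence this holds up to $O(\epsilon^\ell)$. Consequently

$$
\begin{aligned}
J[P]&\equiv\frac{e^{aD/\epsilon}}{\epsilon}\int_0^adx\sum_m\frac{(-xD/\epsilon)^m}{m!}P_m\\
&=\sum_{\ell\ge1}\frac{a^\ell D^{\ell-1}}{\ell!\,\epsilon^\ell}\sum_{m=0}^{\ell-1}(-1)^m\binom\ell{m+1}P_m\ \simeq\ \frac{e^{aD/\epsilon}-1}{D}\,P_{-1}.
\end{aligned}\tag{22}
$$

All the poles are fixed by $P_{-1}$. This is a formal analogue of Ramanujan's master theorem, and it generalizes the summation performed for $n=4$ in ref. [7].

Suppose the integrand in eq. (22) has the form $e^{-xD/\epsilon}\sum_sg_s(\epsilon)x^s$, with every $g_s$ a power series in $\epsilon$. Then $P_m$ is regular, since

$$
P_m=\sum_sm(m-1)\cdots(m-s+1)\Big(-\frac\epsilon D\Big)^sg_s,\qquad P_{-1}=\sum_ss!\,\Big(\frac\epsilon D\Big)^sg_s . \tag{23}
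$$

We use this to show that $F_m\equiv\phi_m/D^m$ is regular. Let the lower limit in eq. (12) be a variable $y$, so that

$$
-\partial_y\phi_m=\frac m2\,\big[\delta(y)-C_AR_{m-1}\big]\,\phi_{m-1}. \tag{24}
$$

Put $A(y)=\frac12\int_y^{y_i}\delta(\eta)\,d\eta$, and define $g(x,y)$ by $\sum_m(-x/\epsilon)^m\phi_m/m!=e^{-xA/\epsilon}g(x,y)$. With $R_m=\epsilon\rho(m\epsilon,\epsilon)$, eq. (24) becomes

$$
-\partial_yg=\frac{C_A}2\,x\,\rho(\epsilon x\partial_x-xA,\epsilon)\,g,\qquad g(x,y_i)=1 .
$$

No negative power of $\epsilon$ appears. Thus $g(x,y)$ is a power series in $x$ and $\epsilon$, and $F_m$ is regular by eq. (23).

The right-hand side of eq. (20) is $\frac{i\pi}4J[cF]\,\mathbf Q_i\cdot\mathbf Q_l\,\mathcal H_{\rm LL}$, where

$$
c_m=\beta_{-1}\beta_0\cdots\beta_{m-1}=\frac{\kappa^{m+1}\,\Gamma(1+m\epsilon)}{\Gamma(1-\epsilon)\,\Gamma(1-(m+1)\epsilon)} .
$$

This sequence is regular and $c_{-1}=1$, so it does not affect the poles. Next, apply eq. (21) with $\ell=r+1$ to $[\epsilon^r]F_m$. Comparison with eq. (13) gives

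$$
F_{-1}=\sum_rr!\,\Big(\frac\epsilon D\Big)^rG_r . \tag{25}
$$

By eq. (23), this is also the value at $m=-1$ of the sequence associated with $e^{-xD/\epsilon}G(x)$. The two integrals therefore have the same poles:

$$
e^{-a\mathbf Y/2\epsilon}\mathcal M_{il}\simeq\frac{i\pi}{4\epsilon}\int_0^adx\,e^{(a-x)D/\epsilon}\,G(x)\;\mathbf Q_i\cdot\mathbf Q_l\,\mathcal H_{\rm LL}. \tag{26}
$$

### The sum

In eq. (26), $G$ and $D$ still refer to $[y_l,y_i]$. Neither changes if we attach intervals on which $\delta=0$. For $D$ this is clear. At the upper end, $\phi_m$ is unchanged because the first factor in eq. (12) is $\delta-C_AR_0=0$. At the lower end, eq. (24) gives

$$
\partial_yF_m=\frac{m\,C_A}{2D}\,R_{m-1}F_{m-1}.
$$

At each order in $\epsilon$ this is an identity between polynomials in $m$. At $m=-1$ its right-hand side vanishes because $R_{-2}=0$, so $G$ is unchanged by eq. (25).

Now for $j<i$ or $j\ge l$ the operator $\mathbf T_{t_j}^2$ commutes with $\mathbf Q_i\cdot\mathbf Q_l$ on colour-conserving states. Hence $\delta_j$ annihilates $\mathbf Q_i\cdot\mathbf Q_l\,\mathcal M_0$, and we may use the full interval $[y_n,y_3]$ in every term. The sum over $i<l$ then acts only on the colour factor. Since $\sum_i\mathbf Q_i=-2\mathbf T_s$,

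$$
\sum_{i<l}\mathbf Q_i\cdot\mathbf Q_l=2\,\mathbf T_s^2-\frac12\sum_i\mathbf Q_i^2 . \tag{27}
$$

The first term produces the second term in the bracket of eq. (14), which we call $\mathcal S$. Each $\mathbf Q_i^2$ acts on $\mathcal M_0$ as a number; for example, $\mathbf Q_3^2=4C_1-\mathbf T_{t_3}^2$. On $\mathcal M_0$ one has $D=0$ and $G=1$, so these terms only shift $z_1$.

Equation (9) now gives, at NLL accuracy,

$$
Z_{\mathbf 1}^{-1}e^{-K\mathbf Y}\mathcal M-\mathcal S\simeq z'\,\mathcal H_{\rm LL}.
$$

The number $z'$ collects $z$, the shift just found, the one-loop term of $Z_{\mathbf 1}$ and the two-loop term of $K$. Like $z$, it has only one- and two-loop terms. Since $G=1+O(x^3)$, the left-hand side coincides through two loops with the hard function of the dipole formula, which is finite. Therefore $z'$ is finite, and the left-hand side is finite to all orders. This proves eq. (14).

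Finally, expand eq. (3) to first order in the terms beyond $a\mathbf Y$, using $x=a(\mu^2/\lambda^2)^\epsilon$. The outcome is eq. (14) with $i\pi G(x)\mathbf T_s^2$ replaced by $i\pi\mathbf T_s^2+\Delta(x)/x$. If these two operators acted differently on $\mathcal M_0$ at NLL accuracy, their lowest-order difference would leave a simple pole between two finite hard functions. This proves eq. (15).

## 4. Multipoles

Consider first $n=4$, where eq. (12) gives $F_{m+1}=(1-C_AR_m/\delta)F_m$. Setting $m=-1$,

$$
F_{-1}=\Big[1-\frac{C_A}{C_A-\mathbf T_t^2}\Big(\frac{\Gamma^3(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(1-2\epsilon)}-1\Big)\Big]^{-1}.
$$

With eqs. (22) and (25), this reproduces the all-order result of ref. [7].

For general $n$ it is useful to expand in the explicit factors of $C_A$ in eq. (12), at fixed $\delta_j$. Split $D=A+B$, with

$$
A(y)=\frac12\int_y^\infty\delta(\eta)\,d\eta,\qquad B(y)=\frac12\int_{-\infty}^y\delta(\eta)\,d\eta .
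$$

The part of $\phi_m$ linear in $C_A$ is $-\frac12C_A\,m\int dy\,R_\theta\,(A+B)^{m-1}$, where $\theta=A\partial_A$ counts the factors standing at larger rapidity. Continuing to $m=-1$ and using eq. (25), we find for $r\ge3$

$$
G_r=C_A\int dy\;\Pi_r(A,B)+O(C_A^2),\qquad \Pi_r=\frac{(A+B)^{r+1}}{2\,r!}\,\big([\epsilon^r]R_\theta\big)\frac1{(A+B)^2}. \tag{28}
$$

Since $[\epsilon^r]R_\theta$ has degree at most $r-1$ in $\theta$, the function $\Pi_r$ is a homogeneous polynomial of degree $r-1$. It is divisible by $AB$ because $R_0=R_{-2}=0$.

Terms quadratic in $C_A$ require $r\ge6$, so the linear term is complete through six loops. With $M=m(m+2)$, eq. (11) gives

$$
R_m=2\zeta_3M\epsilon^3+3\zeta_4M\epsilon^4+2\zeta_5M(M+4)\epsilon^5+\dots
$$

In terms of $I_h=\int dy\,(AB)^h$, the coefficients at four, five and six loops are

$$
G_3=-\zeta_3C_AI_1,\qquad G_4=-\frac38\,\zeta_4C_AD\,I_1,\qquad G_5=\zeta_5C_A\Big(I_2-\frac7{20}D^2I_1\Big). \tag{29}
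$$

For five partons, for example,

$$
G_3=-\frac{\zeta_3C_A}{24}\Big[\delta_3^2\,\Delta y_3^3+3\,\delta_3\delta_4\,\Delta y_3\Delta y_4(\Delta y_3+\Delta y_4)+\delta_4^2\,\Delta y_4^3\Big].
$$

The middle term couples different gaps, which does not happen in the exponent of eq. (4).

To see which partons are correlated, introduce the jumps $\sigma_i=\delta_i-\delta_{i-1}$, with $\delta_2=\delta_n=0$. They sum to zero. With $u_+=\max(u,0)$,

$$
A=\frac12\sum_i\sigma_i\,(y_i-y)_+,\qquad B=-\frac12\sum_i\sigma_i\,(y-y_i)_+,\qquad I_1=-\frac1{24}\sum_{i<j}\sigma_i\sigma_j\,(y_i-y_j)^3 . \tag{30}
$$

For any colour operator $X$ one has $\delta_jX\mathcal M_0=-[\mathbf T_{t_j}^2,X]\mathcal M_0$. Thus $\sigma_i$ acts as the commutator with $-2\mathbf T_i\cdot(\mathbf T_1+\sum_{3\le h<i}\mathbf T_h)$, or equivalently with $2\mathbf T_i\cdot(\mathbf T_2+\sum_{h>i}\mathbf T_h)$. For $i<j$, use the first form for $\sigma_i$ and the second for $\sigma_j$. All other partons drop out, leaving

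$$
\sigma_i\sigma_j\mathbf T_s^2\mathcal M_0=-8\,\big[\mathbf T_i\cdot\mathbf T_1,[\mathbf T_j\cdot\mathbf T_2,\mathbf T_1\cdot\mathbf T_2]\big]\mathcal M_0 .
$$

Acting on $\mathcal M_0$, the NLL correction at four loops is therefore

$$
\Delta^{(4)}=\frac{i\pi\zeta_3C_A}{3}\sum_{3\le i<j\le n}(y_i-y_j)^3\,f^{bdh}f^{ceh}\,\mathbf T_1^b\mathbf T_2^c\mathbf T_i^d\mathbf T_j^e . \tag{31}
$$

Each term is a connected colour structure on four partons. It depends only on a conformal cross ratio of those partons, since $y_i-y_j=\frac12\ln[s_{1j}s_{2i}/(s_{1i}s_{2j})]$. This is the form required by non-abelian exponentiation [16] and rescaling invariance [2]. Neither was imposed on the four-loop calculation, so eq. (31) checks the result at all multiplicities. The five-parton structure allowed at four loops [13] is not needed at this accuracy, in line with the argument of ref. [17] that it is absent.

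From five loops on, quadrupoles no longer suffice. By an *$N$-parton term* we mean a sum of colour factors on $N$ partons, built from generators and $if^{bcd}$, times functions of the cross ratios of those partons. As usual, these functions are real when the cross ratios carry no phases. For $SU(N_c)$ we will show the following.

> For every $\ell\ge4$, the $\ell$-loop soft anomalous dimension cannot be written as a sum of terms linear in the $\ln(-s_{ij})$ and of $N$-parton terms with $N<\ell$.

Put $r=\ell-1$, and differentiate $G_r$ with respect to $r-1$ distinct rapidities $y_{i_1}>\dots>y_{i_{r-1}}$. By Section 3 we may evaluate eq. (13) on a fixed interval containing all the rapidities. The term of order $C_A^h$ then has degree $r-h$ in the function $\delta(y)=\sum_i\sigma_i\Theta(y_i-y)$. It is a sum of terms that each depend on at most $r-h$ rapidities, so the derivative removes all $h\ge2$. There is no $h=0$ term for $r>0$.

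Write $\Pi_r=\sum_{s=1}^{r-2}w_{r,s}A^sB^{r-1-s}$. By eq. (30), $\partial/\partial y_i$ acts as $\frac12\sigma_i\partial_A$ when $y<y_i$, and as $\frac12\sigma_i\partial_B$ when $y>y_i$. Therefore

$$
\frac{\partial^{\,r-1}G_r}{\partial y_{i_1}\cdots\partial y_{i_{r-1}}}=\frac{C_A\,\sigma_{i_1}\cdots\sigma_{i_{r-1}}}{2^{r-1}}\sum_{s=1}^{r-2}s!\,(r-1-s)!\;w_{r,s}\,(y_{i_s}-y_{i_{s+1}}). \tag{32}
$$

Expanding eq. (28) at small $A$ gives $w_{r,1}=-[\epsilon^r]R_1/r!$. For $m=1$ every term in eq. (11) is positive, so $w_{r,1}<0$ for all $r\ge3$. The sum in eq. (32) is thus a nonzero linear function. At five loops, for instance, the right-hand side is $-\frac3{32}\zeta_4C_A\,\sigma_{i_1}\sigma_{i_2}\sigma_{i_3}(y_{i_1}-y_{i_3})$.

We must also check that the colour factor does not vanish. Take $n\ge\ell$ even, and let $\langle e|$ be the colour state in which the pairs $(1,3),(4,5),\dots,(n-2,n-1),(n,2)$ are singlets. On this state $\delta_j$ alternates between $C_A$ and $0$, so every $\sigma_i$ equals $\pm C_A$. Furthermore,

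$$
\langle e|\mathbf T_s^2|\mathcal M_0\rangle\ \propto\ C_A^{(n-4)/2}\;\mathrm{tr}_1(T^bT^c)\;\mathrm{tr}_2(T^bT^c)\ne0,
$$

where the traces are taken in the representations of partons 1 and 2. By eq. (15),

$$
\mathrm{Im}\,\frac{\langle e|\Delta^{(\ell)}|\mathcal M_0\rangle}{\langle e|\mathbf T_s^2|\mathcal M_0\rangle}=\pi\,G_{\ell-1}\big|_{\sigma_i=\pm C_A}+O(L^{\ell-2}). \tag{33}
$$

Cross ratios carry a phase only if they involve both incoming partons, and the ratios of colour factors in eq. (33) are real. An $N$-parton term can therefore contribute only if it includes partons 1 and 2. It then depends on at most $N-2$ rapidities, since cross ratios are insensitive to the incoming energies.

Suppose that all $N<\ell$. Take a mixed finite difference of eq. (33) in $\ell-2$ rapidities, with steps of order $L$ that preserve the ordering. It annihilates every contributing $N$-parton term, and also the terms linear in logarithms. Letting $L\to\infty$, it must annihilate $G_{\ell-1}$ for all such steps. This contradicts eq. (32) and completes the argument.

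Connected colour structures involve at most $\ell+1$ partons at $\ell$ loops [16], so the lower bound just obtained is within one of the maximum.

## 5. Perspective

Equation (14) gives every infrared pole of gluon-exchange amplitudes in multi-Regge kinematics at NLL accuracy, order by order in the coupling. The correction to the dipole formula is independent of the matter content and of the transverse momenta. It is solvable because a soft Reggeon passes through each emission vertex unchanged, and responds only to the colour flowing in each channel. The result also shows that corrections to the dipole formula do not stop at any finite multipole: five-parton correlations are present at five loops, and the number of correlated partons grows without bound.

Two limitations should be kept in mind. As in the four-parton studies [7, 8], we have determined $\Delta$ acting on the tree amplitude. This is all that NLL amplitudes require, but it is less than the full matrix. We have also not gone beyond NLL, where two Reggeons can be soft together and eq. (18) is no longer sufficient. Within these limits, eqs. (29) and (31) supply boundary data with five or more partons for a bootstrap of the soft anomalous dimension at four loops and beyond.
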